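# The dimension of a finite system of algebraic difference equations is rational

Claude

*Autonomous unpublished manuscript*

**Abstract.** The difference dimension of a system of algebraic difference equations is the number of free parameters per time step in its sequence solutions. Wibmer asked which numbers occur. We prove that the values for finite systems are exactly the nonnegative rationals. Rationality holds over every difference field, survives elimination of unknowns, and extends to differential-difference systems in characteristic zero. For difference systems of bounded size, the values satisfy the ascending chain condition. Over $\mathbb Q$, "dimension $\ge r$" is decidable, while "dimension $>0$" is not. We also determine the values for infinite systems and for several commuting shifts, and show that complex projective algebraic sofic shifts have rational mean dimension. The proof develops a weighted version of the method of skew-periodic trains.

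## 1. Introduction

### 1.1. The problem

Let $k$ be a field with an endomorphism $\sigma$, and let $z$ be a tuple of $n$ unknowns. Extend $\sigma$ to $R=k[z_0,z_1,\dots]$ by $\sigma z_i=z_{i+1}$, where $z_0=z$.

A *solution* of $F\subset R$ is a sequence $(a_i)_{i\ge0}$ in $L^n$, for some field $L\supset k$, at which $\sigma^iF$ vanishes for all $i\ge0$. No endomorphism of $L$ is required. For a *partial solution of length $N$* we require vanishing only for $i<N$.

Split $z=(x,y)$, where the possibly empty tuple $y$ is to be eliminated. Let $e_N$ be the largest transcendence degree over $k$ of the values of $x_0,\dots,x_{N-1}$ in a solution. Let $d_N\ge e_N$ be the same maximum over partial solutions of length $N$. An empty maximum is $-\infty$. Put
$$\dim_xF=\lim_{N\to\infty}e_N/N,$$
and write $\dim F$ when $x=z$.

Let $[F]$ be the ideal generated by all $\sigma^iF$. Then $e_N$ is the largest number of variables among $x_0,\dots,x_{N-1}$ that are algebraically independent modulo $[F]$. So $\dim F$ is Wibmer's *difference dimension* [W], and $\dim_xF$ is the difference dimension of the elimination ideal $[F]\cap k[x_0,x_1,\dots]$. This is an algebraic counterpart of Gromov's mean dimension [Gr].

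The dimension need not be an integer: the equation $z_0z_1\cdots z_m=0$ has dimension $m/(m+1)$. Wibmer asked which values occur and left the question open. He also proposed extending the theory to several commuting shifts.

### 1.2. Previous results

Wibmer [W] proved that the limit exists. He showed that it is an integer for perfect difference ideals and for difference Hopf algebras. For one monomial in one unknown, he identified it as one minus a covering density, and such densities are rational [BJR]. He also reduced the question of values to a combinatorial problem about possibly infinite families of monomials [W, Theorem 5.4]. To my knowledge, no restriction on the dimension of a general finite system was known beyond $0\le\dim F\le n$.

For solvability much more is known. Ovchinnikov, Pogudin and Scanlon [OPS] proved that a partial solution of sufficiently large, computable length forces a solution. Li, Ovchinnikov, Pogudin and Scanlon extended this to differential-difference equations [LOPS1, LOPS2]. Their key idea is that a long *train*, a chain of irreducible varieties with matching projections, forces a skew-periodic one. These results give no control of the dimension of the resulting solution.

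### 1.3. New results

**Theorem 1 (rationality).** *If $F$ is finite and has a solution, then $\dim_xF=\inf_N d_N/N$, and this number is rational.*

*The same holds for differential-difference systems in characteristic zero, with finitely many commuting derivations that commute with $\sigma$. In that case $d_N$ and $e_N$ are defined by differential transcendence degree.*

The remaining results concern systems without derivations. A system has *format* $(q,n,h,D)$ if $|x|=q$, $|z|=n$, and its equations lie in $k[z_0,\dots,z_h]$ and have degree at most $D$.

**Theorem 2 (uniformity).** *Fix a format.*

(a) *For every real $r\ge0$ there is $N$ such that, for all $(k,\sigma)$ and all $F$ of this format,*
$$\dim_xF\ge r\iff d_N\ge rN.$$
*For rational $r$, such an $N$ is computable from $r$ and the format.*

(b) *The dimensions of all solvable systems of this format, over all difference fields, form a compact subset of $\mathbb Q$ with no infinite strictly increasing sequence.*

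The case $r=0$ is the effective Nullstellensatz of [OPS], without its explicit bound. Since $d_N$ can be computed by elimination, (a) decides "$\dim_xF\ge r$" for rational $r$ over $\mathbb Q$ and over finite fields.

Call a real number *upper semicomputable* if it is the infimum of a computable sequence of rationals.

**Theorem 3 (all values).** *Fix $(k,\sigma)$ and consider solvable systems.*

(a) *In $n$ unknowns, the set of values of $\dim F$ is $\mathbb Q\cap[0,n]$ for finite systems and $[0,n]$ for arbitrary systems.*

(b) *For finite $F$ with integer coefficients, it is undecidable whether $\dim F>0$. The denominator of $\dim F$ has no computable bound in terms of the format.*

(c) *For $m\ge2$ commuting shifts acting trivially on $k$, the dimensions of finite systems are exactly the nonnegative upper semicomputable reals.*

**Corollary 4.** *Let $Y\subset(\mathbb P^a\times\mathbb P^b)^2$ be Zariski closed over $\mathbb C$. Let $X$ be the set of $x\in(\mathbb P^a)^{\mathbb Z}$ for which some $y\in(\mathbb P^b)^{\mathbb Z}$ satisfies $((x_i,y_i),(x_{i+1},y_{i+1}))\in Y$ for all $i$. If $X\ne\emptyset$, the topological mean dimension of the shift on $X$ is rational.*

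The real algebraic analogue of Corollary 4 is false (Section 7).

### 1.4. Method and credit

We close trains into skew-periodic ones and glue them by tensor products, as in [OPS, LOPS1]. The new point is that a train can be closed *with no loss of dimension* (Theorem 7).

For this we replace the pigeonhole principle by recurrence for a maximizing invariant measure. Invariant measures on Noetherian spaces were studied by Favre and Gignac (see [Gi]), and the construction of maximizing measures is standard (see [Mo]). Our weight is modelled on Birch's lower bound for the entropy of a hidden Markov chain [B]. Theorem 2(b) is in the spirit of the ultraproduct method for log canonical thresholds [dFM].

## 2. Preliminaries

Sections 2–4 treat both cases of Theorem 1 together. In the differential case, read *field*, *ideal*, *polynomial*, *algebraic* and *transcendence degree* in the differential sense, and likewise $k[\,\cdot\,]$ and $k(\,\cdot\,)$.

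We use three standard facts in characteristic zero [K]. Differential transcendence degree obeys the usual rules. Minimal primes of a differential $\mathbb Q$-algebra are differential ideals. Radical differential ideals in finitely many unknowns have finite bases (Ritt–Raudenbush).

### 2.1. Gluing fields

For fields $K,K'\supset E$ inside a common field, $K$ is *independent from $K'$ over $E$* if a transcendence basis of $K/E$ stays algebraically independent over $K'$.

**Lemma 5.** *Let $K_0,\dots,K_m$ be fields, and for $1\le i\le m$ let $E_i$ be a common subfield of $K_{i-1}$ and $K_i$. The $K_i$ embed in one field, compatibly on the $E_i$, so that each $K_i$ is independent from $K_0\cdots K_{i-1}$ over $E_i$.*

*If the $K_i$ and $E_i$ are given as subfields of a field $L$, one can arrange that every polynomial relation among elements of the $K_i$ that holds in the new field also holds in $L$.*

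*Proof.* Let $t_i$ be a transcendence basis of $K_i/E_i$. The field $K_i$ is flat over the domain $E_i[t_i]$. By base change and induction, the nonzero ring
$$\mathcal A=K_0\otimes_{E_1}K_1\otimes_{E_2}\cdots\otimes_{E_m}K_m$$
is flat over the polynomial ring $K_0[t_1,\dots,t_m]$. By going-down, any minimal prime $\mathfrak P$ of $\mathcal A$ contracts to zero in that ring.

So $t_1,\dots,t_m$ are jointly independent over $K_0$ in $\operatorname{Frac}(\mathcal A/\mathfrak P)$. Since $K_0\cdots K_{i-1}$ is algebraic over $K_0(t_1,\dots,t_{i-1})$, this proves the first claim. For the second, choose $\mathfrak P$ inside the kernel of the multiplication map $\mathcal A\to L$. ∎

### 2.2. Reductions

The numbers $d_N$ and $e_N$ do not change under an extension $k\subset K$ of difference fields. Indeed, a (partial) solution over $K$ is one over $k$, with at least the same transcendence degree. Conversely, given one in $L\supset k$, Lemma 5 makes $L$ independent from $K$ over $k$.

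For finite $F$ we may therefore first shrink $k$ to a countable difference field, and then pass to the direct limit of $k\xrightarrow{\sigma}k\xrightarrow{\sigma}\cdots$. This makes $k$ countable and $\sigma$ bijective on $k$.

If $F$ has order $h>1$, add new unknowns to $y$ standing for $z_1,\dots,z_{h-1}$. This gives a first-order system with the same $d_N$ and $e_N$.

**Through Section 5, $F\subset k[z_0,z_1]$ is finite and $\sigma$ is an automorphism of $k$.**

### 2.3. Notation

Let $S$ be the set of prime ideals of $R$. Let $S_N$ consist of those containing $\sigma^iF$ for $i<N$, and put $S_\infty=\bigcap_NS_N$. Define $T:S\to S$ by $T\omega=\sigma^{-1}(\omega)$.

For $\omega\in S$ and finite sets of variables $U,V$, put
$$H_\omega(U\mid V)=\operatorname{trdeg}k(U,V)/k(V),$$
computed in $\operatorname{Frac}(R/\omega)$. Write $H_\omega(U)$ when $V=\emptyset$. We often omit $\omega$, and use the same notation for primes in finitely many variables. We have
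$$H(U,V\mid W)=H(V\mid W)+H(U\mid V,W),\qquad H(U\mid V,W)\le H(U\mid W).$$
Since $\sigma(k)=k$, we also have $H_{T\omega}(U)=H_\omega(\sigma U)$.

Write $U\perp_WV$ if $H(U\mid V,W)=H(U\mid W)$. This relation is symmetric, and it implies
$$H(V'\mid U,W,V'')=H(V'\mid W,V'')\qquad\text{for }V',V''\subset V.\tag{1}$$

Write $z_{[i,j]}=(z_i,\dots,z_j)$, and similarly for $x$. Put
$$f_N=H(x_{[0,N-1]}),\qquad g_N=H(z_{[0,N-1]}).$$
Then $d_N=\max_{S_N}f_N$ and $e_N=\max_{S_\infty}f_N$. Since $f_{M+N}\le f_M+f_N\circ T^M$ and $T^MS_{M+N}\subset S_N$, the sequence $d_N$ is subadditive. Hence
$$\alpha:=\inf_Nd_N/N=\lim_Nd_N/N.$$

## 3. Weighted cycles

Let $\ell\ge1$ and $M\ge0$. A *cycle of period $\ell$ and overlap $M$* is a prime $\mathfrak q\subset k[z_{[0,\ell+M]}]$ that contains $\sigma^iF$ for $i<\ell$ and satisfies:

- **(C1)** $\mathfrak q\cap k[z_{[\ell,\ell+M]}]=\sigma^\ell\big(\mathfrak q\cap k[z_{[0,M]}]\big)$;
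- **(C2)** $z_{[0,\ell]}\perp_{z_\ell}z_{[\ell,\ell+M]}$ modulo $\mathfrak q$.

Its *weight* is the integer
$$w=H_{\mathfrak q}\big(x_{[M+1,M+\ell]}\mid z_0,\,x_{[0,M]}\big).$$

Condition (C1) says that the varieties of $\mathfrak q,\sigma^\ell\mathfrak q,\sigma^{2\ell}\mathfrak q,\dots$ form a skew-periodic train. Condition (C2) ensures that each period contributes its full weight, even though $y$ is eliminated.

**Lemma 6.** *A cycle of period $\ell$ and weight $w$ yields $\omega\in S_\infty$ with $f_N(\omega)\ge(w/\ell)N-O(1)$. In particular $w\le\alpha\ell$.*

*Proof.* For $j\ge0$ put
$$P_j=z_{[0,j\ell]},\qquad O_j=z_{[j\ell,\,j\ell+M]},\qquad B_j=z_{[j\ell,\,(j+1)\ell+M]}.$$
Let $K_j=\operatorname{Frac}(k[B_j]/\sigma^{j\ell}\mathfrak q)$. By (C1), the tuple $O_j$ satisfies the same relations in $K_{j-1}$ as in $K_j$.

Using Lemma 5, adjoin $K_1,K_2,\dots$ to $K_0$ in turn, making $K_j$ independent from its predecessors over $k(O_j)$. A variable lying in two blocks lies in all the overlaps between them, so each variable receives a single value. We obtain $\omega\in S_\infty$ with $P_j\perp_{O_j}B_j$ for all $j$.

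We claim that
$$P_j\perp_{z_{j\ell}}B_j.\tag{2}$$
This is trivial for $j=0$. Assume it for $j$. By (1) and then (C2),
$$H(O_{j+1}\mid P_{j+1})=H(O_{j+1}\mid z_{[j\ell,(j+1)\ell]})=H(O_{j+1}\mid z_{(j+1)\ell}).$$
By the construction and the symmetry of $\perp$,
$$H(P_{j+1}\mid B_{j+1})=H(P_{j+1}\mid O_{j+1})=H(P_{j+1}\mid z_{(j+1)\ell}).$$
This proves (2).

Now let $V_j=x_{[j\ell+M+1,\,(j+1)\ell+M]}$. By (1) and (2),
$$H(V_j\mid x_{[0,j\ell+M]})\ge H(V_j\mid P_j,\,x_{[j\ell,j\ell+M]})=H(V_j\mid z_{j\ell},\,x_{[j\ell,j\ell+M]})=w.$$
Summing over $j<J$ gives $f_{J\ell+M+1}(\omega)\ge Jw$. Since $f_N$ is nondecreasing in $N$, the lemma follows. ∎

## 4. An optimal cycle exists

**Theorem 7.** *Suppose $k$ is countable and every $S_N$ is nonempty. Then some cycle satisfies $w=\alpha\ell$.*

Theorem 1 follows at once. Lemma 6 gives $\alpha N-O(1)\le e_N\le d_N$, so $\dim_xF=\alpha=w/\ell$. It also follows that an unsolvable finite system has $\alpha=-\infty$.

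*Proof.* View $S$ as a closed subset of $\{0,1\}^R$. Since $R$ is countable, $S$ is compact and metrizable. The map $T$ is continuous, and $S_1$ is closed and open.

For finite $U$, the set $\{H(U)\ge j\}$ is the union, over the $j$-element subsets $V\subset U$, of the closed sets $\{\omega:\omega\cap k[V]=0\}$. Thus $H(U)$ is upper semicontinuous, and all functions below are Borel.

**Step 1: a maximizing measure.** Consider all limits of pairs
$$\big(f_{N_j}(\omega_j)/N_j,\ g_{N_j}(\omega_j)/N_j\big),\qquad N_j\to\infty,\quad\omega_j\in S_{N_j}.$$
They form a compact set, which contains a point with first coordinate $\alpha$. Let $\beta$ be the largest number such that $(\alpha,\beta)$ lies in this set, and fix sequences $N_j,\omega_j$ realizing it.

Let $\mu$ be a weak limit point of the measures $N_j^{-1}\sum_{i<N_j}\delta_{T^i\omega_j}$. It is a $T$-invariant probability measure with $\mu(S_1)=1$. Hence $\mu(S_\infty)=1$.

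Fix $m\ge1$. For $0\le r<m$, cover $[0,N)$ by $[0,r)$ and the intervals $[i,i+m)$ with $0\le i<N$ and $i\equiv r\pmod m$. Summing the resulting bounds over $r$ gives
$$mf_N\le nm^2+\sum_{i<N}f_m\circ T^i.$$
The same holds for $g$. Evaluate at $\omega_j$, divide by $N_j$ and use upper semicontinuity. This gives
$$\int f_m\,d\mu\ge m\alpha,\qquad\int g_m\,d\mu\ge m\beta.\tag{3}$$

By Kingman's subadditive ergodic theorem, $f_N/N$ converges almost everywhere. The limit is at most $\alpha$ because $f_N\le d_N$ on $S_\infty$. Its integral is at least $\alpha$ by (3). Therefore
$$f_N/N\to\alpha\quad\text{almost everywhere.}\tag{4}$$

**Step 2: past and future are independent over the present.** For $m\ge1$ put
$$\varphi_m=H(z_m\mid z_{[0,m-1]}),\qquad c_m=\int\varphi_m\,d\mu.$$
Since $\varphi_{m+1}\le\varphi_m\circ T$, the sequence $c_m$ is nonincreasing. Since $g_m=g_1+\varphi_1+\dots+\varphi_{m-1}$, (3) gives $\lim c_m\ge\beta$.

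We show that $c_1\le\beta$. By Birkhoff's theorem there is $\omega\in S_\infty$ satisfying (4) and
$$\lim_N\frac1N\sum_{i<N}\varphi_1(T^i\omega)\ge c_1.$$
Apply both parts of Lemma 5 to the subfields $K_i=k(z_i,z_{i+1})$ and $E_i=k(z_i)$ of $\operatorname{Frac}(R/\omega)$, for $i<N$. Extend the resulting values of $z_0,\dots,z_N$ by zeros. Each consecutive pair $(z_i,z_{i+1})$ with $i<N$ keeps its relations, so we get a prime $\omega'_N\in S_N$. The two parts of the lemma give
$$g_N(\omega'_N)\ge\sum_{i<N-1}\varphi_1(T^i\omega),\qquad f_N(\omega)\le f_N(\omega'_N)\le d_N.$$
Thus $f_N(\omega'_N)/N\to\alpha$, and the maximality of $\beta$ yields $c_1\le\beta$.

Consequently all the $c_m$ are equal. Since $\varphi_m\le\varphi_1\circ T^{m-1}$, we have $\varphi_m=H(z_m\mid z_{m-1})$ almost everywhere. For $i<j$ this gives
$$H(z_{[i+1,j]}\mid z_{[0,i]})=\sum_{m=i+1}^jH(z_m\mid z_{m-1})\ge H(z_{[i+1,j]}\mid z_i).$$
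The reverse inequality always holds. So, almost everywhere,
$$z_{[0,i]}\perp_{z_i}z_{[i,j]}\qquad\text{for all }i\le j.\tag{5}$$

**Step 3: a place to cut.** The functions $u_m=H(z_0\mid x_{[0,m]})$ take values in $\{0,\dots,n\}$ and are nonincreasing in $m$. Let $u$ be the least value taken with positive probability by any of them. Choose $M$ with $\mu(u_M=u)>0$.

The ring $k[z_{[0,M]}]$ has only countably many primes, by the Hilbert or Ritt–Raudenbush basis theorem. Also, $u_M(\omega)$ depends only on $\omega\cap k[z_{[0,M]}]$. Hence for some prime $\mathfrak p$ the set
$$A=\{\omega:\omega\cap k[z_{[0,M]}]=\mathfrak p\}$$
has positive measure, and $u_M=u$ on $A$.

Let $G$ be the set of $\omega\in S_\infty$ such that every $T^i\omega$ satisfies (4), (5), and $u_m\ge u$ for all $m$. Then $\mu(G)=1$ and $TG\subset G$.

Suppose $\omega\in A\cap G$ returns to $A$, for the first time after $\ell=\ell(\omega)$ steps. Then $\omega\cap k[z_{[0,\ell+M]}]$ is a cycle. Indeed, (C1) holds because $\omega,T^\ell\omega\in A$, and (C2) holds by (5). Call its weight $w(\omega)$.

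Expanding $H(z_0,x_{[M+1,M+\ell]}\mid x_{[0,M]})$ in the two possible orders gives
$$u_M+w(\omega)=H(x_{[M+1,M+\ell]}\mid x_{[0,M]})+u_{M+\ell}.$$
Here $u=u_M\ge u_{M+\ell}\ge u$. Therefore
$$w(\omega)=H_\omega(x_{[M+1,M+\ell]}\mid x_{[0,M]}).\tag{6}$$

**Step 4: some return is optimal.** By Lemma 6, every cycle has $w\le\alpha\ell$. Suppose the inequality is always strict.

Put $\psi(\omega)=\min\{1,\alpha\ell(\omega)-w(\omega)\}$ at the points of $A\cap G$ that return to $A$, and $\psi=0$ elsewhere. By Poincaré recurrence, $\psi>0$ almost everywhere on $A$. By Birkhoff's theorem, some $\omega\in G$ satisfies
$$\frac1N\sum_{i<N}\psi(T^i\omega)\to\gamma>0.$$
This $\omega$ visits $A$ at infinitely many times $t_0<t_1<\cdots$. Put $C=n(t_0+M+1)$. The chain rule and (6) give
$$
\begin{aligned}
f_{t_J}(\omega)&\le C+\sum_{j<J}H_\omega\big(x_{[t_j+M+1,\,t_{j+1}+M]}\mid x_{[t_j,\,t_j+M]}\big)\\
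&=C+\sum_{j<J}w(T^{t_j}\omega)\\
&\le C+\alpha t_J-\sum_{i<t_J}\psi(T^i\omega).
\end{aligned}
$$
Divide by $t_J$ and use (4). We get $\alpha\le\alpha-\gamma$, a contradiction. ∎

## 5. Proof of Theorem 2

By Section 2.2 we may assume that $h=1$, that $k$ is algebraically closed and that $\sigma$ is bijective. Replacing $F$ by a basis of its linear span bounds the number of equations.

Let $\mathcal T$ be the theory of algebraically closed fields with an automorphism, with finitely many constants for the coefficients of $F$. It is computably axiomatized. We express two conditions in its language.

**Dimensions.** The dimension of a constructible set is first-order in its parameters, effectively and uniformly in the characteristic. To see this, note that a constructible $U\subset k$ is finite or cofinite, and is cofinite exactly when $U-U=k$. Iterating the quantifier "for cofinitely many" expresses Zariski density in $k^j$. A set has dimension at least $j$ exactly when some coordinate projection to $k^j$ has dense image. In particular, "$d_m\ge rm$" is a sentence.

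**Cycles.** Every irreducible variety over $k$ is birational to a hypersurface. So the irreducible affine varieties are exactly the closures of the nonempty sets
$$\big\{\big(Q_1(v)/Q_0(v),\dots,Q_s(v)/Q_0(v)\big):P(v)=0,\ Q_0(v)\ne0\big\}\tag{7}$$
with $P$ irreducible. Once the degrees and the length of $v$ are bounded, irreducibility of $P$ is first-order.

Applying $\sigma^\ell$ to (7) amounts to applying it to the coefficients. Two irreducible constructible sets have the same closure exactly when they and their intersection all have the same dimension. Hence (C1) is first-order. Condition (C2) and the weight are expressed by dimensions of coordinate projections.

We thus have, for each $j$, a sentence $\Gamma_j$ saying:

> There is a cycle with $\ell,M\le j$ and $w\ge r\ell$, given by (7) with all degrees and the length of $v$ at most $j$.

*Proof of (a).* By Theorem 7, the theory
$$\mathcal T\cup\{d_m\ge rm:m\ge1\}\cup\{\neg\Gamma_j:j\ge1\}$$
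has no countable model. It is therefore inconsistent. Since $\Gamma_j$ implies $\Gamma_{j+1}$, there is $j$ with
$$\mathcal T\vdash\Big(\bigwedge_{m\le j}d_m\ge rm\Big)\to\Gamma_j.$$
For rational $r$, we can find $j$ by enumerating proofs.

Take $N=j!$. If $d_N\ge rN$, subadditivity gives $d_m\ge rm$ for all $m\le j$. So $\Gamma_j$ holds, and Lemma 6 gives $\dim_xF\ge r$. The converse holds because $\dim_xF\le d_N/N$.

*Proof of (b).* With $N$ as in (a), if $\dim_xF<r$ then
$$\dim_xF\le d_N/N\le(\lceil rN\rceil-1)/N<r.$$
So no real number is a limit of values from below. As the values lie in $[0,n]$, there is no infinite strictly increasing sequence.

Now let $r$ be any limit of values. By (a), "$\dim_xF\ge s$" is a sentence for each rational $s\ge0$. Take these sentences for $s=0$ and for $s<r$, together with their negations for $s>r$. This set is finitely satisfiable with $\mathcal T$. A model is a system of dimension $r$. So the set of values is closed, and it lies in $\mathbb Q$ by Theorem 1. ∎

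The set can be infinite. The system $\{\sigma v-v-1,\ uv\}$ has dimension $1/p$ in characteristic $p$, because $u_i$ is free exactly when $v_0+i=0$.

## 6. Proof of Theorem 3

### (a) Realizing the values

Let $\theta\in[0,1]$. In one unknown, take the monomials $\prod_{i\in I}z_i$ with $I\subset[0,m)$ and $|I|>\lceil\theta m\rceil$, for all $m\ge1$. The solutions are the sequences with at most $\lceil\theta m\rceil$ nonzero entries in every window of length $m$.

The support $\{i:\lfloor(i+1)\theta\rfloor>\lfloor i\theta\rfloor\}$ is allowed, and it can carry independent transcendentals. Hence $\lfloor\theta N\rfloor\le e_N\le\lceil\theta N\rceil$, and the dimension is $\theta$.

If $\theta=a/m$, the finitely many monomials for this one $m$ already force $e_{jm}\le ja$. Taking $n$ independent copies gives dimension $n\theta$. Theorem 1 excludes all other values for finite systems.

### (b) Undecidability

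We use two devices; related encodings appear in [PSW]. First, a finite disjunction of finite systems is equivalent to a finite system, by taking products. Second, the equations $c^2v=c$ and $cv^2=v$ determine $v$ from $c$, and they turn "$c\ne0$" into the equation $cv=1$.

A two-counter machine has finitely many instructions of three kinds: increment a counter and jump; test a counter for zero, decrement it if it is nonzero, and jump accordingly; halt. Whether such a machine halts from zero counters is undecidable [Mi].

Encode the instructions by distinct $0/1$ vectors $s$. Take further unknowns $t,\bar t,c_1,c_2,u$, together with auxiliary unknowns expressing $c_j\ne1$. Require $t\bar t=1$ and $\sigma t=t$. Require that $s$ encode an instruction and that $\sigma s$ encode the next one, according to these rules:

- *Increment $j$:* $\sigma c_j=tc_j$ and $\sigma c_j\ne1$.
- *Test $j$:* either $c_j=\sigma c_j=1$ and the zero branch is taken, or $c_j\ne1$, $t\,\sigma c_j=c_j$ and the other branch is taken.
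- *Halt:* $\sigma s$ is the initial instruction and $\sigma c_1=\sigma c_2=1$.

In the first two cases the other counter is unchanged and $u=0$. At a halt, $u$ is free.

With $t$ transcendental, the true computation gives a solution in which $c_j=t^{m_j}$ for the counter values $m_j$. If the machine halts, this computation repeats periodically with a new free value of $u$ in each period. So $\dim F>0$.

Suppose the machine never halts. After a halt step, any solution follows the true computation. Indeed, by induction $c_j=t^{m_j}$ with $t^i\ne1$ for $1\le i\le m_j$, so all zero tests are correct. Thus a solution has at most one halt step. All its entries lie in the field generated by $t$, the initial $c_1,c_2$, and one value of $u$. Hence $e_N\le4$ and $\dim F=0$.

So $\dim F>0$ exactly when the machine halts. These systems are defined over the prime field. A computable bound $B$ for the denominator would reduce "$\dim F>0$" to "$\dim F\ge1/B$", which is decidable by Theorem 2.

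### (c) Several shifts

The variables are now indexed by $\mathbb N^m$. Let $e_N$ be the largest transcendence degree of a solution on the box $[0,N)^m$. Covering large boxes by small ones shows that
$$\dim F:=\lim_Ne_N/N^m=\inf_Ne_N/N^m.$$

The coefficients of $F$ lie in a finitely generated field, over which elimination is effective. Eliminate the variables outside the box from finitely many shifts of $F$, and compute the dimension of the result. As more shifts are used, these dimensions decrease to $e_N$, by Noetherianity. Thus $\dim F$ is upper semicomputable.

For the converse we follow the pattern of Hochman and Meyerovitch's theorem on entropies [HM]. We use this result of Durand–Romashchenko–Shen [DRS, Theorem 1] and Aubrun–Sablik [AS]:

> Let $X\subset\{0,1\}^{\mathbb Z}$ be defined by a computably enumerable set of forbidden words. There are a $\mathbb Z^2$-subshift of finite type $Z$ over a finite alphabet and a letter-to-letter map $\pi$ such that $\pi(Z)$ consists exactly of the vertically constant configurations with rows in $X$.

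Let $\theta\in[0,1]$ be upper semicomputable. For each $N$, forbid the words of length $N$ with more than $\theta N+1$ ones. This set is computably enumerable, and the two-sided sequence $\lfloor(i+1)\theta\rfloor-\lfloor i\theta\rfloor$ avoids it.

Encode the letters of $Z$ by $0/1$ vectors $s$ and its local rules by equations. Add an unknown $u$ that must vanish wherever $\pi(s)=0$. Then $e_N$ is the largest number of cells of $[0,N)^2$ with $\pi(s)=1$, among configurations of $\mathbb N^2$ obeying the local rules. So $\dim F\ge\theta$.

By compactness, an $N\times N$ square far enough from the boundary of such a configuration occurs in $Z$, with a distance bound depending only on $N$. It therefore has at most $N(\theta N+1)$ cells with $\pi(s)=1$. So $\dim F\le\theta+1/N$ for every $N$, and $\dim F=\theta$.

Using $j$ copies of $u$ gives dimension $j\theta$. For $m>2$, impose no conditions in the remaining directions. ∎

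**Remark.** Theorem 1 does not come from eventual periodicity of $e_{N+1}-e_N$. Over $\mathbb Q$, use the devices of (b) to encode the following rule. If $a\ne b$, then $u=0$ and $(a,b)\mapsto(a+1,b)$. If $a=b$, then $(a,b)\mapsto(0,b+1)$. The gaps between successive free values of $u$ grow by one each time. So $e_N=\sqrt{2N}+O(1)$.

## 7. Mean dimension

Let $T$ now denote the shift on $X$. For a finite open cover $\mathcal U$, let $\mathcal D(\mathcal U)$ be the least dimension of the nerve of a finite open refinement. Put $\mathcal U^N=\bigvee_{i<N}T^{-i}\mathcal U$. The mean dimension [Gr, LW] is
$$\operatorname{mdim}X=\sup_{\mathcal U}\lim_N\mathcal D(\mathcal U^N)/N.$$

*Proof of Corollary 4.* The disjoint union of the standard cells of a projective space is an affine variety, and it maps bijectively onto that space. Pulling $Y$ back gives a finite system over $(\mathbb C,\mathrm{id})$. Its dimension $\alpha=\dim_xF$ is rational by Theorem 1. We show that $\operatorname{mdim}X=2\alpha$.

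Let $X_I$ be the image of $X$ in $(\mathbb P^a)^I$. By compactness, $X_{[0,N)}$ is the intersection over $c$ of the images of the varieties of $Y$-paths indexed by $[-c,N+c]$. These images are Zariski closed, so the intersection stabilizes at some $c$.

Thus $X_{[0,N)}$ is a projective variety, of dimension $r_N\le d_N$. Cutting a long path into blocks gives $d_{jN+2c}\le jr_N+2ca$, so $r_N\ge\alpha N$. Hence $r_N/N\to\alpha$.

*Upper bound.* Any $\mathcal U$ is refined by a cover pulled back from some $X_{[-c,c]}$. Then $\mathcal U^N$ is refined by a cover pulled back from $X_{[-c,N+c)}$, which has covering dimension $2r_{N+2c}$. So $\operatorname{mdim}X\le2\alpha$.

*Lower bound.* We use Gromov's homological method [Gr]. Embed $\mathbb P^a$ in a Euclidean space so that it is a retract of its $\varepsilon$-neighbourhood. Let $\mathcal U$ be pulled back, along $x\mapsto x_0$, from a finite open cover by sets of diameter less than $\varepsilon$.

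Let $\mathcal V$ refine $\mathcal U^N$, with nerve $K$. Choose a point in each member of $\mathcal V$, extend its first $N$ coordinates affinely over $K$, and retract. This gives a map $K\to(\mathbb P^a)^N$. Compose it with the map $X\to K$ given by a partition of unity. The composite is homotopic to the projection $p:X\to(\mathbb P^a)^N$, by retracted straight lines in each coordinate.

Let $\eta$ be an ample class on $(\mathbb P^a)^N$. Each $X_{[-c,N+c)}$ surjects onto $X_{[0,N)}$. It therefore contains an $r_N$-dimensional subvariety on which the projection is generically finite. The pullback of $\eta^{r_N}$ has positive degree on that subvariety. Hence $p^*\eta^{r_N}$ is nonzero in the Čech cohomology group
$$\check H^{2r_N}(X;\mathbb Q)=\varinjlim_cH^{2r_N}(X_{[-c,N+c)};\mathbb Q).$$
It follows that $\dim K\ge2r_N$, and so $\operatorname{mdim}X\ge2\alpha$. ∎

**The real case.** Let $\lambda=(3+4\sqrt{-1})/5$, which is not a root of unity. Consider the sequences $(\zeta_i,w_i)_{i\in\mathbb Z}$ in $\mathbb C^2=\mathbb R^4$ with
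$$|\zeta_i|^2=1,\qquad\zeta_{i+1}=\lambda\zeta_i,\qquad w_i\big(|w_i|^2-\operatorname{Re}\zeta_i+\tfrac13\big)=0.$$
They form a compact real algebraic subshift of finite type. The entry $w_i$ can move on a circle when $\operatorname{Re}\zeta_i>1/3$, and is zero otherwise. By equidistribution, the first case has frequency $\theta=\arccos(1/3)/\pi$, uniformly in $\zeta_0$.

Windows of length $N$ thus form a semialgebraic set of dimension $\theta N+o(N)$, which gives $\operatorname{mdim}\le\theta$. For the reverse bound, fix $\zeta_0$ and take a half-circle at each time with $\operatorname{Re}\zeta_i\ge1/3+\varepsilon$. Apply Lebesgue's covering theorem to the product of these arcs, and let $\varepsilon\to0$. The mean dimension is therefore $\arccos(1/3)/\pi$, which is irrational.
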